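# Ordered TSP without linear programming: a short proof of the 3/2 + 1/e bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that Ordered TSP has a deterministic polynomial-time $(3/2+1/e)$-approximation algorithm. The algorithm is a local search whose moves are found by the Floyd–Warshall recursion, run in the reverse of Prim's order. It uses no linear program, no tree-packing theorem and no randomness. A separate section shows that the same algorithm also achieves the known guarantee relative to the LP relaxation.

## 1. Introduction

An instance of *Ordered TSP* consists of a complete graph on a set $V$ of $n$ vertices, rational metric costs $c\ge 0$, and distinct *terminals* $d_1,\dots,d_k$. A *tour* is a Hamiltonian cycle that visits the terminals in this cyclic order. Let $\mathrm{OPT}$ be the minimum cost of a tour.

**Theorem 1** (Armbruster, Mnich and Nägele [AMN]). *A tour of cost at most $(3/2+1/e)\,\mathrm{OPT}$ can be computed in deterministic polynomial time.*

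### Known results

The earlier ratios were $5/2$ [BHKK] and $5/2-2/k$ [BMS]. The ratio $3/2+1/e<1.868$ was obtained in [AMN] and, independently and with a randomized algorithm, by Böhm, Friggstad, Mömke and Spoerhase [BFMS]. The best known ratio is $1+\frac{e}{2(e-1)}<1.791$. It was proved for graphic metrics in [ADMPV] and for all metrics by Alimi and Ruderer [AR].

The three proofs for general metrics [AMN, BFMS, AR] follow the same route.

1. Solve a linear program with cut constraints.
2. Decompose its solution, in polynomial time, into distributions over trees.
3. Sample trees. For a deterministic algorithm, derandomize by conditional expectations.
4. Attach the missed vertices and correct parities.

The deep step is the second. It is imported from the branching-packing theorem of Bang-Jensen, Frank and Jackson [BFJ], in the algorithmic forms of [PS] and [BN], which rest on splitting-off.

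### What is new

We do not improve the ratio. We give a proof of Theorem 1 that replaces steps 1–3 by three short lemmas, all proved here. Its only black boxes are the two in the Christofides–Serdyukov algorithm: minimum spanning trees and minimum-cost perfect matchings. The algorithm is combinatorial and strongly polynomial.

The new idea is in Lemmas 1 and 2. Suppose each vertex carries a prize no larger than the cost of its edge in Prim's algorithm. Two trees can then be merged with a saving that pays for every doubly counted prize except one. This is exactly what the Floyd–Warshall recursion needs in order to find a tree as good as the best prize-collecting path.

The other ideas are borrowed.

- Charging a missed vertex to its spanning-tree edge is from [AMN]. The final conversion to a tour is as in [BMS, AMN].
- Trees that compete with prize-collecting paths appear in [CGRT, DFPS]. Those algorithms need no bound on the prizes, and use primal–dual growth or recursive contraction.
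- The local-search potential is the coverage potential of Gairing [G] and Filmus and Ward [FW], with a linear term added as in [SVW].

Section 2 is the complete proof of Theorem 1. The bound in [AMN] also holds relative to an LP relaxation. Section 3 recovers that statement for our algorithm, and is not needed for Theorem 1.

## 2. Proof of Theorem 1

We may assume $n\ge3$ and $k\ge2$, since declaring up to two terminals imposes no constraint. For $U\subseteq V$, let $\operatorname{mst}(U)$ be the minimum cost of a tree with vertex set exactly $U$. For a vector $p$ on $V$, write $p(U)=\sum_{v\in U}p_v$.

### 2.1 Prim's order

Number the vertices $1,\dots,n$ as follows. Terminal $d_i$ gets number $i$. We write $i^+$ for the next terminal, so $k^+=1$. For $v=k+1,\dots,n$, take a cheapest edge between a numbered and an unnumbered vertex, and give its unnumbered end the number $v$. Call this edge the *Prim edge* of $v$, and let $\pi_v$ be its cost. Put $\pi_v=0$ for terminals, and let $M=\pi(V)$. By construction,

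$$c(ab)\ge\pi_v\qquad\text{whenever } a<v\le b. \tag{1}$$

**Lemma 1 (gluing).** *If $A,B\subseteq V$ and $A\cap B=\{z_0<z_1<\dots<z_r\}$ is nonempty, then*

$$\operatorname{mst}(A\cup B)\le \operatorname{mst}(A)+\operatorname{mst}(B)-(\pi_{z_1}+\dots+\pi_{z_r}).$$

*Proof.* Start with a minimum spanning tree of $B$. For $j=1,\dots,r$ we delete one edge, so that afterwards every component contains one of $z_0,\dots,z_j$.

Before step $j$, the forest contains a path from $z_j$ to one of the smaller vertices $z_0,\dots,z_{j-1}$. This path has an edge $ab$ with $a<z_j\le b$. Delete it. By (1) we save at least $\pi_{z_j}$. Each of the two new components contains an end of the path, as required.

At the end every component meets $A$. Adding a minimum spanning tree of $A$ therefore gives a connected graph on $A\cup B$. ∎

Taking $A=B=V$ gives $M\le\operatorname{mst}(V)$. Deleting the longest edge of an optimal tour then shows

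$$M\le \operatorname{mst}(V)\le(1-1/n)\,\mathrm{OPT}. \tag{2}$$

### 2.2 A tree as good as any path

For a vector $p$ of *prizes*, put $f_p(U)=\operatorname{mst}(U)-p(U)$.

**Lemma 2.** *Given distinct terminals $s,t$ and prizes $0\le p\le\pi$, we can find in polynomial time a set $W\supseteq\{s,t\}$ such that*

$$f_p(W)\le c(P)-p(V(P))$$

*for every $s$–$t$ path $P$ whose inner vertices are non-terminals.*

*Proof.* Keep a set $W_{ab}$ for each unordered pair of distinct vertices, initially $W_{ab}=\{a,b\}$.

> For $v=n,n-1,\dots,k+1$, and for all distinct $a,b<v$: replace $W_{ab}$ by $W_{av}\cup W_{vb}$ if this lowers $f_p(W_{ab})$.

Return $W_{st}$. This takes $O(n^3)$ spanning-tree computations.

By induction, after round $v$ we have $W_{ab}\cap\{1,\dots,v-1\}=\{a,b\}$ for all distinct $a,b<v$. So in round $v$, the smallest vertex of $W_{av}\cap W_{vb}$ is $v$. Since $p\le\pi$, the saving in Lemma 1 pays for the prizes of all the other common vertices. Hence

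$$f_p(W_{av}\cup W_{vb})\le f_p(W_{av})+f_p(W_{vb})+p_v .$$

Let $g_v(ab)$ be the value of $f_p(W_{ab})+p_a+p_b$ after round $v$. Its initial value is $g_{n+1}(ab)=c(ab)$. For distinct $a,b<v$ we have shown

$$g_v(ab)\le\min\bigl\{\,g_{v+1}(ab),\ \ g_{v+1}(av)+g_{v+1}(vb)-p_v\,\bigr\}. \tag{3}$$

Downward induction on $v$ now gives

$$g_v(ab)\le c(P)-p(V(P)\setminus\{a,b\})$$

for all distinct $a,b<v$ and every $a$–$b$ path $P$ whose inner vertices are all at least $v$. Indeed, if $P$ avoids $v$, use the first term of (3). Otherwise split $P$ at $v$ and use the second.

Since $p_s=p_t=0$, the case $v=k+1$ proves the lemma. ∎

### 2.3 Local search

Define rational numbers $\beta,\alpha_0,\dots,\alpha_k$ by

$$\frac1\beta=\sum_{j=0}^k\frac1{j!}+\frac1{k\cdot k!},\qquad \alpha_0+\beta=1,\qquad \alpha_j+\beta=j\,\alpha_{j-1}\quad(1\le j\le k). \tag{4}$$

They satisfy

$$\beta<1/e\qquad\text{and}\qquad 1>\alpha_0\ge\alpha_1\ge\dots\ge\alpha_k>0. \tag{5}$$

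The first claim holds because $\sum_{j>k}1/j!<1/(k\cdot k!)$. For the second, unrolling the recurrence gives $\alpha_k=k!\,\bigl(1-\beta\sum_{j=0}^k1/j!\bigr)=\beta/k$. Now go downward. If $0<\alpha_j\le\beta/j$, then $\alpha_{j-1}=(\alpha_j+\beta)/j\ge\beta/j\ge\alpha_j$. For $j\ge2$ we also get $\alpha_{j-1}\le\beta(j+1)/j^2\le\beta/(j-1)$, so the induction continues.

**Lemma 3.** *We can find in polynomial time sets $U_i\supseteq\{i,i^+\}$, $i=1,\dots,k$, such that, with $R=V\setminus\bigcup_iU_i$,*

$$\sum_i\operatorname{mst}(U_i)+\pi(R)\le(1+1/e)\,\mathrm{OPT}.$$

*Proof.* For the current sets $U_1,\dots,U_k$, let $m(v)$ be the number of indices $i$ with $v\in U_i$. Define prizes $p^i$ by

$$p^i_v=\begin{cases}\pi_v\,\alpha_{m(v)-1}&\text{if } v\in U_i,\\ \pi_v\,\alpha_{m(v)}&\text{if } v\notin U_i.\end{cases}$$

The subscript of $\alpha$ counts the *other* sets that contain $v$, so $p^i$ does not depend on $U_i$. By (5), $0\le\pi_v\alpha_{m(v)}\le p^i_v\le\pi_v$. Put $\varepsilon=M/(3kn)$ and run the following search.

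> Start with $U_i=\{i,i^+\}$ for all $i$. While there is an $i$ for which Lemma 2, applied to $i,i^+,p^i$, returns a set $W$ with $f_{p^i}(W)<f_{p^i}(U_i)-\varepsilon$, replace $U_i$ by $W$ and update the prizes.

*Number of steps.* Consider the potential

$$\Phi=\sum_i\operatorname{mst}(U_i)-\sum_v\pi_v\sum_{j<m(v)}\alpha_j .$$

For each $i$, it equals $f_{p^i}(U_i)$ plus terms that do not depend on $U_i$. So every step lowers $\Phi$ by more than $\varepsilon$.

Initially $\Phi=L:=\sum_ic(i\,i^+)$. At all times $\Phi\ge L-kM$, because $\operatorname{mst}(U_i)\ge c(i\,i^+)$ and $\alpha_j<1$. Hence there are at most $3k^2n$ steps, and none if $M=0$.

*Cost.* Cut an optimal tour at the terminals into paths $P_1,\dots,P_k$, where $P_i$ runs from $i$ to $i^+$. When the search stops, Lemma 2 gives

$$\operatorname{mst}(U_i)-p^i(U_i)\le c(P_i)-p^i(V(P_i))+\varepsilon\qquad\text{for all } i. \tag{6}$$

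Let $\Lambda=\sum_v\pi_v\alpha_{m(v)}$. Every vertex lies on some $P_i$, so

$$\sum_ip^i(V(P_i))\ge\Lambda .$$

On the other hand, by (4),

$$\sum_ip^i(U_i)=\sum_{v\notin R}\pi_v\,m(v)\,\alpha_{m(v)-1}=\sum_{v\notin R}\pi_v\,(\alpha_{m(v)}+\beta)=\Lambda+\beta M-\pi(R),$$

where the last step uses $\alpha_0+\beta=1$. When we sum (6) over $i$, the terms $\Lambda$ cancel, leaving

$$\sum_i\operatorname{mst}(U_i)+\pi(R)\le\mathrm{OPT}+\beta M+k\varepsilon .$$

Finally, $\beta M+k\varepsilon\le(1+1/n)M/e\le\mathrm{OPT}/e$ by (5) and (2). ∎

### 2.4 The tour

Let $H$ be the multigraph consisting of a minimum spanning tree $T_i$ of each $U_i$ and the Prim edge of each $v\in R$, with parallel copies kept. By Lemma 3, $c(H)\le(1+1/e)\,\mathrm{OPT}$. Consecutive trees share a terminal, and every vertex of $R$ is joined to a smaller vertex. So $H$ connects $V$.

Add a minimum-cost perfect matching on the odd-degree vertices of $H$. It costs at most $\mathrm{OPT}/2$, because an optimal tour, shortcut to these vertices, splits into two perfect matchings. The resulting multigraph is connected and has even degrees.

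Concatenate the $i$–$i^+$ paths of the trees $T_i$. This is a closed trail. Mark the visit to $i$ at which the $i$-th path starts. Extend the trail to an Euler tour in the usual way, by repeatedly splicing in closed trails of unused edges. Splicing preserves the cyclic order of the marked visits.

Keep the marked visits and one visit to each non-terminal, and shortcut all other visits. The result is a tour of cost at most $(3/2+1/e)\,\mathrm{OPT}$.

The whole algorithm uses $O(k^3n^4)$ spanning-tree computations and one matching computation. The numbers in (4) have $O(k\log k)$ bits, so it runs in strongly polynomial time. This proves Theorem 1. ∎

## 3. The same algorithm meets the LP bound

Let $\delta(S)$ be the set of edges with exactly one end in $S$. A *fractional $s$–$t$ stroll* is a pair of vectors, $x\ge0$ on the edges and $0\le y\le 1$ on the vertices, such that:

- $y_s=y_t=\frac12$, and $x(\delta(u))=2y_u$ for every vertex $u$;
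- $x(\delta(S))\ge1$ if $S$ contains exactly one of $s,t$;
- $x(\delta(S))\ge2y_u$ if $u\in S$ and $s,t\notin S$.

The relaxation of [AMN] chooses a fractional $i$–$i^+$ stroll $(x^i,y^i)$ for each $i$, subject to $\sum_iy^i_v=1$ for all $v$. It minimizes $\sum_ic\cdot x^i$. Let $\mathrm{LP}\le\mathrm{OPT}$ be its value.

**Theorem 2.** *The tour of Section 2 costs at most $(3/2+1/e)\,\mathrm{LP}$.*

We need to shortcut a vertex out of a fractional stroll. The next lemma is an easy fractional case of Lovász's splitting-off theorem [L], and we include the standard uncrossing proof. It is used only in the analysis, so existence suffices.

**Lemma 4.** *Let $(x,y)$ be a fractional $s$–$t$ stroll on $N\cup\{v\}$, where $s,t\in N$ and $v\notin N$. There is a vector $z\ge0$ on the edges within $N$ such that $\sum_bz_{ab}=x_{av}$ for all $a\in N$, and $(x|_N+z,\ y|_N)$ is a fractional $s$–$t$ stroll on $N$.*

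*Proof.* Put $r(s)=r(t)=2$, and $r(u)=2y_u\le2$ for the other vertices. After we add one unit to the edge $st$, the degrees are $r$. The cut constraints then say exactly that each cut separating a vertex $u$ from $s$ has weight at least $r(u)$.

For $S\subseteq N$, let $\rho(S)$ be the largest $r(u)$ over the $u\in N$ that $S$ separates from $s$, or $0$ if there are none. Then $\rho(S)=\rho(N\setminus S)$, and

$$\rho(A)+\rho(B)\le\max\{\rho(A\cap B)+\rho(A\cup B),\ \rho(A\setminus B)+\rho(B\setminus A)\}. \tag{7}$$

To check (7), note that complementing $A$ or $B$ swaps the two terms on the right. So assume $s\notin A\cup B$, in which case each value of $\rho$ in (7) is the maximum of $r$ on the set. If $A\cap B$ contains a maximizer for $A$ or for $B$, the first term suffices. Otherwise the second does.

Given $z\ge0$, put $x'_{ab}=x_{ab}+z_{ab}$ and $x'_{av}=x_{av}-\sum_bz_{ab}$ for $a,b\in N$. This preserves the degrees in $N$. Let $d$ be the cut function of $x'$ plus the extra unit on $st$. Choose $z$ of maximum sum subject to $x'\ge0$ and $d(S)\ge\rho(S)$ for all $S\subseteq N$. The feasible set is compact and contains $0$. It suffices to show that $x'(\delta(v))=0$.

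Suppose that $x'_{av}>0$. Call $S\subseteq N$ *tight* if $a\in S$ and $d(S)=\rho(S)$. The set $\{a\}$ is tight; if $a=s$, this uses $r(s)=r(t)$. Every other $b$ with $x'_{bv}>0$ also lies in a tight set. Otherwise we could increase $z_{ab}$, since that lowers $d(S)$ only when $a,b\in S$.

If $A$ and $B$ are tight, counting edges gives

$$d(A)+d(B)\ge d(A\setminus B)+d(B\setminus A)+2x'_{av}>\rho(A\setminus B)+\rho(B\setminus A).$$

So submodularity of $d$ and (7) yield

$$d(A\cap B)+d(A\cup B)\le d(A)+d(B)\le\rho(A\cap B)+\rho(A\cup B),$$

and $A\cup B$ is tight. Hence one tight set $S$ contains every $b$ with $x'_{bv}>0$. But then

$$d(N\setminus S)=d(S\cup\{v\})<d(S)=\rho(N\setminus S),$$

a contradiction. ∎

*Proof of Theorem 2.* Fix an optimal LP solution. Section 2 used the optimal tour in three places: in (2), in the matching bound, and in (6).

Let $X=\sum_ix^i$. It has degree $2$ at every vertex, and every nontrivial cut has weight at least $2$. Indeed, a cut that splits the terminals separates $i$ from $i^+$ for at least two indices $i$. Any other cut has a terminal-free side $S$, and $X(\delta(S))\ge\sum_i2y^i_u=2$ for $u\in S$.

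For every nonnegative $X$ with these two properties, it is classical that $\operatorname{mst}(V)\le(1-1/n)\,c\cdot X$ [HK], and that every vertex set of even size has a perfect matching of cost at most $\frac12\,c\cdot X$ [W]. This replaces the first two uses.

For the third, let $(x,y)=(x^i,y^i)$, $s=i$ and $t=i^+$. Remove the vertices $v=n,\dots,k+1$ in turn by Lemma 4. This gives edge vectors $x^{(v)}$ on $\{1,\dots,v-1\}$, starting from $x^{(n+1)}=x$.

When $v$ is removed, $x^{(v)}_{ab}=x^{(v+1)}_{ab}+z_{ab}$, and the entries of $z$ sum to $y_v$. Apply the first bound in (3) to the weight $x^{(v+1)}_{ab}$ and the second to the weight $z_{ab}$. Since $\sum_bz_{ab}=x^{(v+1)}_{av}$, we obtain

$$g_v\cdot x^{(v)}\le g_{v+1}\cdot x^{(v+1)}-p_vy_v .$$

Every terminal other than $s,t$ has $y$-value $0$, because its own two strolls already cover it fully. So $x^{(k+1)}$ is one unit on the edge $st$. Chaining the inequalities shows that the output $W$ of Lemma 2 satisfies

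$$f_p(W)=g_{k+1}(st)\le c\cdot x^i-p\cdot y^i .$$

Thus (6) holds with right-hand side $c\cdot x^i-p^i\cdot y^i+\varepsilon$. Since $\sum_iy^i_v=1$, we again have $\sum_ip^i\cdot y^i\ge\Lambda$. The rest of Section 2 now applies with $\mathrm{LP}$ in place of $\mathrm{OPT}$. ∎
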